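\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{$\cA$-finiteness of reflection maps by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflection map is the restriction to a submanifold of the orbit map of a complex reflection group. We give short proofs of Pe\~nafort Sanchis's main theorems on these maps. A rank count shows that a singular germ of reflection map $(\C^n,0)\to(\C^p,0)$ is a fold map if it is stable, or if it is $\cA$-finite and $p<2n-1$. For $p\geq 2n-1$, the $\cA$-finiteness of the families given by coprime powers of linear forms follows from one Laplace expansion and complex conjugation. No theory of multiple-point schemes is needed.
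\end{abstract}

\maketitle

\section{Introduction}

It is usually hard to decide whether a map-germ of high corank is $\cA$-finite. Reflection maps were introduced by Pe\~nafort Sanchis \cite{P} as a class where a group action makes the question tractable. They have provided counterexamples in equisingularity theory \cite{RS}, and their images and double points have been studied further in \cite{BOPT,GS}.

\begin{definition}
Let $G$ be a reflection group acting on $V=\C^p$, with orbit map $\omega\colon V\to\C^p$. A germ $f\colon(\C^n,0)\to(\C^p,0)$ is a \emph{reflection map} if $f=\omega\circ h$ for a germ of embedding $h\colon(\C^n,0)\to(V,0)$. It is \emph{essential} if its corank, $\dim\ker df_0$, equals the rank of $G$.
\end{definition}

The basic examples come from the group of order two, and are familiar from Mond's classification \cite{M}.

\begin{definition}
A \emph{fold map} is a germ which is $\cA$-equivalent to one of the form
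\[x\mapsto(x_1,\dots,x_{n-1},x_n^2,H(x)).\]
\end{definition}

The main results of \cite{P} locate the dimensions where something more singular than a fold map can be $\cA$-finite:
\begin{enumerate}
\item Suppose that a germ of reflection map is stable, or that it is $\cA$-finite and $p<2n-1$. Then its corank is at most one, and it is a fold map if it is singular and essential \cite[Theorems 8.4 and 8.5]{P}.
\item For $p=2n-1$ and $p=2n$, explicit families of reflection maps are $\cA$-finite. They include germs of corank $n$ whose coordinate functions have arbitrarily high order \cite[Theorems 9.5 and 9.6]{P}.
\end{enumerate}

The original proof of (1) goes through the double-point scheme $B^2(f)$ in the blowup of the diagonal. It uses the smoothness of this scheme for stable maps, Steinberg's theorems on reflection groups, and a description of the components and the singular locus of $B^2(\omega)$. The later paper \cite{BOPT} refines the description of these schemes and refers to \cite{P} for both results. We know of no other proofs.

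Here all of this is replaced by one inequality. At a singular point $y$ with kernel vector $v$, stability requires the images of $d\omega_y$ and $d^2\omega_y(v,\cdot)$ to span $\C^p$, while the invariance of $\omega$ bounds the dimensions of both. To find a point where the inequality applies, we keep an idea from \cite{P}: cut the double points belonging to one element of $G$ with a reflecting hyperplane. We only need to count the equations that this imposes.

As in \cite{P}, the proof of (2) rests on a determinant and on the independence of roots of unity of coprime orders. However, one expansion of the determinant now suffices, and the case $p=2n-1$ is deduced from the case $p=2n$ with no further matrix computations.

\subsection*{Outline of the work}
Sections \ref{secGroups} and \ref{secStab} recall the classical results we use and prove three short lemmas. Section \ref{secObs} proves (1), without the hypothesis of being essential (Theorem \ref{thmObs}). Section \ref{secFam} proves (2), for all $p\geq 2n-1$ (Theorem \ref{thmFam}). Section \ref{secFinal} compares the arguments with earlier work, and Section \ref{secAux} contains the determinant computation.

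\begin{notation*}
All maps are holomorphic. We identify the source of $f=\omega\circ h$ with the $n$-dimensional submanifold $Y=\im h$, so that $f=\omega|_Y$. Tangent spaces of $Y$ are regarded as subspaces of $V$, and $d^2\omega_y\colon V\times V\to\C^p$ is the second derivative of $\omega$ at $y$.
\end{notation*}

\section{Preliminaries on reflection groups}\label{secGroups}

A \emph{reflection} is a unitary map $s$ of finite order whose fixed space $\Fix s$ is a hyperplane. A \emph{root} of $s$ is a nonzero vector $e$ orthogonal to $\Fix s$; thus $\im(s-1)=\C e$. A \emph{reflection group} $G$ is a finite group generated by reflections. We write $W$ for the span of their roots, and $r=\dim W$ for the \emph{rank} of $G$.

The group fixes $W^\perp$ pointwise, and has no nonzero invariant linear form on $W$. By the theorem of Shephard, Todd and Chevalley \cite{ST,Ch}, its algebra of invariant polynomials on $W$ is generated by $r$ homogeneous polynomials $q_1,\dots,q_r$, necessarily of degrees at least two. Up to a change of coordinates in the target, the \emph{orbit map} is
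\begin{equation}\label{eqOmega}
\omega(w,z)=(q_1(w),\dots,q_r(w),z),\qquad (w,z)\in W\oplus W^\perp.
\end{equation}
In particular, $\ker d\omega_0=W$. The invariants of a finite group separate its orbits, so the fibres of $\omega$ are the orbits of $G$, and $\omega^{-1}(0)=\{0\}$.

The first lemma is standard (see \cite{Ca} for Weyl groups).

\begin{lem}\label{lemProduct}
Let $s_1,\dots,s_k$ be reflections whose roots $e_1,\dots,e_k$ form a basis of a subspace $E$, and let $g=s_1\cdots s_k$. Then $\Fix g=E^\perp$ and $\im(g-1)=E$.
\end{lem}
\begin{proof}
Each $s_i$ moves vectors by multiples of $e_i$, so $\im(g-1)\subseteq E$. If $gy=y$, then
\[s_1^{-1}y-y=s_2\cdots s_ky-y\in\C e_1\cap\langle e_2,\dots,e_k\rangle=0.\]
By induction, every $s_i$ fixes $y$. Hence $\Fix g=E^\perp$, and $g-1$ has rank $k$.
\end{proof}

\begin{lem}\label{lemInv}
Let $g\in G$ and $y\in V$.
\begin{enumerate}
\item We have $d\omega_{gy}\circ g=d\omega_y$. In particular, $\im d\omega_{gy}=\im d\omega_y$.
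\item If $gy=y$ and $v\in\im(g-1)$, then
\[d\omega_y(v)=0\qquad\text{and}\qquad\dim d^2\omega_y(v,V)\leq\rank(g-1).\]
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating $\omega\circ g=\omega$ gives $d\omega_{gy}(gu)=d\omega_y(u)$ and $d^2\omega_{gy}(gu,ga)=d^2\omega_y(u,a)$. Let $gy=y$ and $v=gu-u$. The first identity gives $d\omega_y(v)=0$, and the second gives $d^2\omega_y(v,a)=0$ for all $a\in\ker(g-1)$.
\end{proof}

\section{Stability}\label{secStab}

We use stability in the form of Mather's infinitesimal criterion (see \cite{MN,W}). Let $S$ be a finite subset of a fibre $f^{-1}(c)$. The multi-germ of $f$ at $S$ is \emph{stable} if and only if every germ $\sigma\colon(Y,S)\to\C^p$ can be written as
\begin{equation}\label{eqMather}
\sigma=df(\xi)+\eta\circ f,
\end{equation}
for germs of vector fields $\xi$ on $(Y,S)$ and $\eta$ on $(\C^p,c)$. This condition clearly passes to subsets of $S$. A finite germ is \emph{$\cA$-finite} if it has a representative which is stable at $f^{-1}(c)$ for all $c\neq0$. This is the definition in \cite{P}, and it agrees with finite $\cA$-determinacy by the Mather--Gaffney criterion \cite{W}.

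\begin{ex}\label{exStable}
A mono-germ of immersion is stable, and so is a pair of transverse immersions. Indeed, in suitable coordinates $(a,b,b')$ the pair consists of the inclusions of $\{a=0\}$ and $\{b=0\}$. Let the $a$-components of $\eta$ extend those of $\sigma$ on the first branch, and let its $b$-components extend those of $\sigma$ on the second. Then $\sigma-\eta\circ f$ is tangent to the branches. A multi-germ of local biholomorphisms is stable too, with $\eta=0$.
\end{ex}

The next lemma is a form of two familiar transversality properties of stable maps.

\begin{lem}\label{lemStable}
Suppose that $f=\omega|_Y$ is stable at $S$, and let $y\in S$.
\begin{enumerate}
\item If $y'\in S$ and $y'\neq y$, then $\im d\omega_y+\im d\omega_{y'}=\C^p$.
\item If $0\neq v\in T_yY$ and $d\omega_y(v)=0$, then $\im d\omega_y+d^2\omega_y(v,V)=\C^p$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $\xi$ as a map to $V$. Evaluating \eqref{eqMather} at $y$ and $y'$ in the first case, and differentiating it along $v$ in the second, we get
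\begin{align*}
\sigma(y)-\sigma(y')&=d\omega_y(\xi(y))-d\omega_{y'}(\xi(y')),\\
d\sigma_y(v)&=d\omega_y(d\xi_y(v))+d^2\omega_y(v,\xi(y)).
\end{align*}
The field $\eta$ drops out because $f(y)=f(y')$ and $df_y(v)=0$, respectively. In each case the left-hand side can be any vector of $\C^p$.
\end{proof}

\section{Obstructions to $\cA$-finiteness}\label{secObs}

\begin{thm}\label{thmObs}
Let $f\colon(\C^n,0)\to(\C^p,0)$ be a germ of reflection map which is not an immersion. Suppose that $f$ is stable, or that $f$ is $\cA$-finite and $p<2n-1$. Then $f$ has corank one and is a fold map. Moreover, all of $q_1,\dots,q_r$ have degree two.
\end{thm}

\begin{proof}
Choose reflections $s_1,\dots,s_r\in G$ whose roots $e_1,\dots,e_r$ form a basis of $W$. Since $T_0Y\cap W=\ker df_0\neq0$, there is a least $k$ such that $E=\langle e_1,\dots,e_k\rangle$ meets $T_0Y$ nontrivially. By minimality, the intersection is a line:
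\[T_0Y\cap E=\C v_0.\]
Put $g=s_1\cdots s_k$, so that $\im(g-1)=E$ and $\Fix g=E^\perp$ by Lemma \ref{lemProduct}.

\medskip
\noindent\emph{Step 1. There exist a point $y\in Y$, fixed by $g$ and by $s_r$, at which $f$ is stable, and a nonzero vector $v\in T_yY\cap E$.}

If $f$ is stable, take $y=0$ and $v=v_0$. Otherwise, $f$ is $\cA$-finite and $p<2n-1$. Work in a small ball about the origin, where $f$ is stable away from $0$ and $Y=F^{-1}(0)$ for a submersion $F$ to $\C^{p-n}$. Let $A$ be an affine hyperplane of $E$ containing $v_0$ but not $0$. On $Y\times\C\times A$, near $(0,0,v_0)$, consider the equations
\begin{equation}\label{eqSystem}
gy-y=tv,\qquad \frac{F(y+tv)-F(y)}{t}=0,\qquad y\in\Fix s_r.
\end{equation}
The quotient is holomorphic, with value $dF_y(v)$ at $t=0$. The point $(0,0,v_0)$ is a solution. It is the only one with $y=0$, since $y=0$ forces $t=0$ and then $v\in T_0Y\cap A=\{v_0\}$.

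Both sides of the first equation lie in $E$, so \eqref{eqSystem} consists of $k+(p-n)+1$ scalar equations on a manifold of dimension $n+k$. The solution set therefore has dimension at least $2n-p-1>0$ at $(0,0,v_0)$. Hence there are solutions $(y,t,v)$ arbitrarily close to this point with $y\neq0$. Fix one, and note that $f$ is stable at the fibre through $y$.

Suppose that $t\neq0$. Then $gy=y+tv$ is a second point of $Y$ in this fibre. By Lemmas \ref{lemStable}(1) and \ref{lemInv}(1), $d\omega_y$ is surjective, hence invertible. But $s_ry=y$, so $d\omega_y(e_r)=0$ by Lemma \ref{lemInv}(2). This contradiction shows that $t=0$, and then \eqref{eqSystem} says that $y$ and $v$ are as required.

\medskip
\noindent\emph{Step 2. The rank count.}

Lemma \ref{lemInv}(2), applied to $g$ and to $s_r$, shows that $d\omega_y$ vanishes on $E+\C e_r$ and that $\dim d^2\omega_y(v,V)\leq\dim E$. By Lemma \ref{lemStable}(2),
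\[p\leq\rank d\omega_y+\dim d^2\omega_y(v,V)\leq p-\dim(E+\C e_r)+\dim E.\]
Thus $e_r\in E$, which means that $E=W$. So $\ker df_0=\C v_0$, and $f$ has corank one.

Moreover, $y\in\Fix g=W^\perp$. If some $q_i$ had degree at least three, the first and second derivatives of the $i$th coordinate of \eqref{eqOmega} would vanish at $y$, contradicting Lemma \ref{lemStable}(2). Hence every $q_i$ is quadratic.

\medskip
\noindent\emph{Step 3. The normal form.}

Since $f$ has corank one, $n-1$ of the linear coordinates of \eqref{eqOmega} have independent differentials on $T_0Y$. Call their restrictions $x_1,\dots,x_{n-1}$, and complete them with a function $x_n$ to coordinates on $(Y,0)$. The $x_n$-axis is tangent to $v_0\in W$. As $\omega(v_0)\neq0$, some $q_i(v_0)$ is nonzero, and this $q_i$ has order exactly two along the axis. By the Morse lemma with parameters, we may change $x_n$ so that
\[q_i|_Y=x_n^2+a(x_1,\dots,x_{n-1}).\]
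Subtracting $a$ by a change of coordinates in the target, and reordering the target coordinates, exhibits $f$ as a fold map.
\end{proof}

If $f$ is also essential, then $r=1$ and $q_1$ is a multiple of $w^2$, so $G$ itself has order two.

\section{$\cA$-finite reflection maps}\label{secFam}

\begin{definition}
A list $\ell_1,\dots,\ell_p$ of linear forms on $\C^n$ is \emph{admissible} if the forms have rational coefficients and any $n$ of them are linearly independent.
\end{definition}

\begin{thm}\label{thmFam}
Let $p\geq2n-1$, let $\ell_1,\dots,\ell_p$ be admissible, and let $m_1,\dots,m_p$ be pairwise coprime positive integers. Then the germ at the origin of
\[f(x)=(\ell_1(x)^{m_1},\dots,\ell_p(x)^{m_p})\]
is $\cA$-finite.
\end{thm}

\begin{ex}
Let $H$ be a rational $(p-n)\times n$ matrix with no vanishing minor. The forms $x_1,\dots,x_n,(Hx)_1,\dots,(Hx)_{p-n}$ are admissible, because the determinant of any $n$ of them is, up to sign, $1$ or a minor of $H$. For $p=2n$ and $p=2n-1$ we recover \cite[Theorems 9.5 and 9.6]{P}. If all $m_i\geq2$, the corank is $n$, so the bound on $p$ in Theorem \ref{thmObs} is sharp.
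\end{ex}

The arithmetic part of the argument is the following lemma, proved in Section \ref{secAux}.

\begin{lem}\label{lemInj}
If $p\geq2n$, the map $f\colon\C^n\to\C^p$ of Theorem \ref{thmFam} is injective.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmFam}]
At a point $x\neq0$, at most $n-1$ of the forms vanish, so at least $n$ do not. Hence $f^{-1}(0)=\{0\}$ and, since the rows of $df_x$ are $m_i\ell_i(x)^{m_i-1}\ell_i$, the map $f$ is an immersion away from the origin. Example \ref{exStable} now settles the case $n=p=1$ and, with Lemma \ref{lemInj}, the case $p\geq2n$.

Let $p=2n-1$ and $n\geq2$. By the same example, it is enough to show that double points are transverse and that there are no triple points. Write $f=\omega|_Y$, where $Y\subseteq\C^p$ is the image of $(\ell_1,\dots,\ell_p)$ and $\omega(y)=(y_1^{m_1},\dots,y_p^{m_p})$. The group $G$ consists of the diagonal matrices whose $i$th entry is an $m_i$th root of unity.

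\medskip
\noindent\emph{Step 1. A point $y\in Y$ with a zero coordinate is alone in its fibre.}

If $y_i=0$, the whole fibre lies in $\ker\ell_i$. Identify this kernel with $\C^{n-1}$ by a rational basis. The other $2n-2$ forms are admissible on it, so Lemma \ref{lemInj} applies.

\medskip
\noindent\emph{Step 2. Double points are transverse.}

Let $y$ and $gy$ be distinct points of $Y$, with $g\in G$, and put $L=Y\cap g^{-1}Y$. By Step 1, $g$ fixes every vector of $L$ having a zero coordinate. If $\dim L\geq2$, there is such a vector $w\neq0$, and $y-\lambda w$ has a zero coordinate for a suitable $\lambda\in\C$. Then $g$ fixes both, and hence fixes $y$, which is false. Therefore
\[L=\C y,\]
and $Y+g^{-1}Y=\C^p$ by counting dimensions. No coordinate of $y$ vanishes, so $d\omega_y$ is invertible. By Lemma \ref{lemInv}(1),
\[\im df_y+\im df_{gy}=d\omega_y(Y+g^{-1}Y)=\C^p.\]

\medskip
\noindent\emph{Step 3. There are no triple points.}

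Keep $y$ and $g$ as above. Complex conjugation preserves $Y$, and $\bar g=g^{-1}$. Thus $\overline{gy}=g^{-1}\bar y$ lies in $L=\C y$, that is, $gy\in\C\bar y$. This shows that all the points of the fibre other than $y$ lie on the line $\C\bar y$. If $y'$ and $\mu y'$ are two such points, then $\mu^{m_1}=\mu^{m_2}=1$, because no coordinate of $y'$ vanishes. Hence $\mu=1$.
\end{proof}

\section{Final remarks}\label{secFinal}

\subsection*{The obstruction}
Away from $t=0$, the first two equations of \eqref{eqSystem} describe the double points $(y,gy)$. Their solution set is a chart of the branch called $B_g(h)$ in \cite{P}, whose analytic structure is studied in \cite{BOPT}. The observation that double points on a reflecting hyperplane are never transverse also comes from \cite[Section 5]{P}. The rank count in Step 2 is what lets us work with one element $g$, as it makes it unnecessary to know how the branches meet.

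The fold conclusion is stated in \cite{P} for essential germs, although the introduction of \cite{BOPT} quotes it without that restriction. An analogous obstruction for monomial germs was recently obtained in \cite{GR}, also using Mather's infinitesimal criteria, by computing in the $\cA_e$-normal space.

\subsection*{The families}
For $p=2n-1$, the statement in \cite{P} asks for the last $n-1$ exponents to be odd. Once the forms are treated symmetrically this is only a matter of ordering, since at most one exponent is even. The three steps in Section \ref{secFam} take the place of the conditions \textbf{C3} and \textbf{C4} of \cite{P} and their verification. They also rule out triple points explicitly.

\section{Auxiliary results}\label{secAux}

Given numbers $\zeta_1,\dots,\zeta_p$ and a set of indices $J$, we write $\zeta^J=\prod_{i\in J}\zeta_i$.

\begin{lem}\label{lemRoots}
Let $\zeta_1,\dots,\zeta_p$ be roots of unity of pairwise coprime orders, and let $I=\{i\mid\zeta_i\neq\pm1\}$. The numbers $\zeta^K$, for $K\subseteq I$, are linearly independent over $\Q$.
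\end{lem}
\begin{proof}
The multiplication map $\Q(\zeta_1)\otimes_\Q\dots\otimes_\Q\Q(\zeta_p)\to\Q(\zeta_1,\dots,\zeta_p)$ is surjective. It is an isomorphism, because the $m$th cyclotomic field has degree $\varphi(m)$ and Euler's function $\varphi$ is multiplicative. For $i\in I$, the elements $1$ and $\zeta_i$ of the $i$th factor are independent, and hence so are their tensor products.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemInj}]
Discarding coordinates, we may assume that $p=2n$. Suppose that $f(x)=f(x')$ with $x\neq x'$. There are $\zeta_i$ with $\zeta_i^{m_i}=1$ such that
\[\zeta_i\ell_i(x)-\ell_i(x')=0,\qquad i=1,\dots,2n.\]
This square linear system has the nonzero solution $(x,x')$, so its determinant vanishes. Laplace expansion along the $n$ columns of $x$ gives
\begin{equation}\label{eqLaplace}
\sum_{|J|=n}\pm\Delta_J\Delta_{J^c}\,\zeta^J=0,
\end{equation}
where $\Delta_J\in\Q\setminus\{0\}$ is the determinant of the forms indexed by $J$, and $J^c$ is the complement of $J$.

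If $\zeta_i=1$, then $\ell_i(x-x')=0$, and this happens for at most $n-1$ indices. At most one $\zeta_i$ equals $-1$, since at most one $m_i$ is even. So the set $I$ of Lemma \ref{lemRoots} contains a subset $J_0$ with $n$ elements. Now $\zeta^J=\pm\zeta^{J\cap I}$, and the only $J$ in \eqref{eqLaplace} with $J\cap I=J_0$ is $J_0$ itself. Thus \eqref{eqLaplace} is a rational linear relation among the $\zeta^K$, $K\subseteq I$, in which $\zeta^{J_0}$ has a nonzero coefficient. This contradicts Lemma \ref{lemRoots}.
\end{proof}

\end{document}
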